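\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\mm}{\mathsf m}
\newcommand{\MM}{\mathsf M}
\newcommand{\CC}{\mathsf C}
\newcommand{\KK}{\mathsf K_N}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathscr R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\Tm}{T^{\rm mix}}

\begin{document}
\title[Uniform Mixing Time of the Curie--Weiss--Potts Model]{Sharp Mixing Time Asymptotics for the Curie--Weiss--Potts Model, Uniformly in the Number of Colors and the Temperature}
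\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mixing time of the Glauber dynamics for the Curie--Weiss--Potts model on $N$ sites when the number of colors $q$ and the inverse temperature $\beta$ both depend on $N$. The only hypothesis is $\liminf\beta/\beta_1(q)>1$, where $\beta_1(q)$ is the spinodal point. No bound is imposed on the growth of $q$ or $\beta$. Kim and Lee obtained the sharp asymptotics for fixed $q$ and $\beta$. When $q\to\infty$, the total variation profile is always $e^{-t}$, the transition mechanism changes at $\beta\simeq(2+\sqrt2)\log q$, and the prefactor changes again at $\beta\simeq4\log q$. Theta series replace the Gaussian integrals once $\beta$ is of order $N$. For bounded $q$ we resolve the scaling windows, including those around the degenerate points $\beta=q\in\{3,4\}$.
\end{abstract}

\maketitle
\tableofcontents

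\section{Introduction and Main Result}

\begin{notation*}
The following conventions apply throughout.
\begin{itemize}
\item $\llbracket a,b\rrbracket=[a,b]\cap\mathbb Z$, and $\mathfrak e_1,\dots,\mathfrak e_q$ is the standard basis of $\mathbb R^q$.
\item $f\simeq g$ and $f\ll g$ mean that $f/g$ tends to $1$ and to $0$, respectively, as $N\to\infty$.
\item $c$ and $C$ are positive constants independent of $N$, which may change from line to line.
\item $\mathcal H_A$ is the hitting time of $A$, and $B(x,r)$ is a Euclidean ball.
\end{itemize}
\end{notation*}

\subsection{Curie--Weiss--Potts Model}
Let $q\ge2$ and $\Omega_N=\llbracket1,q\rrbracket^N$. For $\sigma\in\Omega_N$, let $n_k$ be the number of sites of color $k$. The magnetization $x=(n_1,\dots,n_q)/N$ lies in the simplex $\Xi$ of probability vectors. The Curie--Weiss--Potts (CWP) measure at inverse temperature $\beta$ is
\[
\mu_N(\sigma)\propto e^{\beta N|x|^2/2}.
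\]

\subsection{Glauber Dynamics and Mixing Time}
We study the dynamics of \cite{KL26}. It jumps from $\sigma$ to each $\sigma'$ that differs from $\sigma$ at one site with rate $N^{-1}\sqrt{\mu_N(\sigma')/\mu_N(\sigma)}$. Let $d_\sigma(t)$ be the total variation distance from $\mu_N$ at time $t$ when the initial state is $\sigma$. Put
\[
d_N(t)=\max_\sigma d_\sigma(t),\qquad \Tm_\delta=\inf\{t\ge0:d_N(t)\le\delta\}.
\]

\subsection{Energy Landscape}
The free energy is
\[
\Phi(x)=\Phi_\beta(x)=\sum_{k=1}^q\phi(x_k),\qquad\phi(t)=t\log t-\tfrac\beta2t^2 .
\]
This is $\beta F_\beta$ in the notation of \cite{KL26}. Derivatives and volumes refer to the Euclidean space $E=\{z\in\mathbb R^q:\sum z_k=0\}$.

The point $\bu_0=\be=(1/q,\dots,1/q)$ is critical. A point whose coordinates take two values $s>t$ is critical if and only if
\begin{equation}\label{crit}
\beta=\frac{\log s-\log t}{s-t}.
\end{equation}
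Suppose first that only the $k$-th coordinate equals $s$. The infimum of the right-hand side of \eqref{crit} is the spinodal point $\beta_1=\beta_1(q)$. That side decreases in $s$ and in $t$, so $\beta_1>\log q$. Taking $s$ close to $1$ shows that $\beta_1/\log q\to1$ as $q\to\infty$. For $\beta>\beta_1$, let $\bu_k$ be the solution with the largest $s$. For $\beta_1<\beta<q$ there is exactly one other solution, $\bv_k$.

Next, let $\bu_{k,\ell}$ be the solution with the largest $s$ in which exactly the $k$-th and $\ell$-th coordinates equal $s$. For $q=3$ this point is called $\bv_m$, $m\ne k,\ell$, in \cite{KL26}. For $q=2$ we set $\bu_{1,2}=\be$.

We use the following results of Lee \cite{Lee22}, in the form recalled in \cite[Section 1.4]{KL26}. The inequality in (F3) is from \cite[Appendix A]{KL26}. There are $\beta_1\le\beta_2\le\beta_3\le q$, all equal if $q=2$, with $\beta_1<\beta_2<\beta_3$ if $q\ge3$ and with $\beta_3=q$ exactly when $q\le4$, such that the following hold for $\beta>\beta_1$.
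\begin{itemize}
\item[(F1)] The local minima of $\Phi$ are $\bu_1,\dots,\bu_q$ and, if $\beta<q$, also $\be$. They are non-degenerate, and $\Phi(\be)-\Phi(\bu_1)$ has the sign of $\beta-\beta_2$.
\item[(F2)] Exclude $\beta=q\in\{3,4\}$. Put $H_\beta=\Phi(\bv_1)$ if $\beta\le\beta_3$ and $H_\beta=\Phi(\bu_{1,2})$ if $\beta\ge\beta_3$. Then $\{\Phi\le H_\beta\}$ is a union of compact sets $\mathcal W_0,\dots,\mathcal W_q$. Here $\mathcal W_k$ is the closure of the component of $\{\Phi<H_\beta\}$ containing $\bu_k$, except that for $\beta>\beta_3$ the set $\mathcal W_0$ is the possibly empty remainder. The only intersections are
\[
\mathcal W_0\cap\mathcal W_k=\{\bv_k\}\ \text{ if }\beta\le\beta_3,\qquad\mathcal W_k\cap\mathcal W_\ell=\{\bu_{k,\ell}\}\ \text{ if }\beta\ge\beta_3,
\]
for distinct $k,\ell\ge1$. These points, called \emph{gates}, are non-degenerate saddles of index one.
\item[(F3)] If $\beta_2<\beta<q$, the maximum of $\Phi$ on the segment $[\be,\bu_1]$ is $\Phi(\bv_1)$, and $\Phi(\bv_1)-\Phi(\be)<H_\beta-\Phi(\bu_1)$.
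\end{itemize}

\subsection{Transition Rate}\label{sec:rate}
From now on $q=q_N\ge2$ and $\beta=\beta_N$ are arbitrary sequences with
\begin{equation}\label{hyp}
\liminf_{N\to\infty}\beta_N/\beta_1(q_N)>1 .
\end{equation}
The function $\Phi$ and its critical points are taken at $(q_N,\beta_N)$. Since $\beta_1>\log q$, every subsequence has a further subsequence which falls under one of the two cases below and along which all the limits named there exist. We define a rate $\gamma_N$ in each case.

\subsubsection*{Case 1: $\beta\to\infty$, $q\to q_\infty\in[2,\infty]$, and $\beta^{-1}\log q\to\rho\in[0,1)$}
Put $J=\beta/N$ and $\rho_c=1-1/\sqrt2$. Let $s_N$ be the first coordinate of $\bv_1$, and let
\[
\theta_j=e^{-J(j^2+1)/4}\Big(1+\frac{(q-2)e^{-J(N-1)/4}}{2\cosh(Jj/4)}\Big)^{-1},\qquad\Theta=\sum_{j\in N-1+2\mathbb Z}\theta_j .
\]
Define $\gamma_N=\gamma^{\rm dis}+\gamma^{\rm dir}$, where
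\begin{align*}
\gamma^{\rm dis}&=\sqrt{\frac{1-\rho}{2\pi N\rho}}\ \frac{e^{\beta/2}\,e^{-N[\Phi(\bv_1)-\Phi(\bu_1)]}}{\sum_{m\in\mathbb Z}e^{-J(m-Ns_N)^2/2}}&&\text{if }\rho\ge\rho_c,\\
\gamma^{\rm dir}&=\frac{q}{\sqrt{2\pi N}\,\Theta}\,e^{-N[\Phi(\bu_{1,2})-\Phi(\bu_1)]}&&\text{if }\rho\le\rho_c,
\end{align*}
and each term is zero otherwise. The first term describes transitions into the disordered phase. The second describes direct transitions between two colors. Set $p=0$.

\subsubsection*{Case 2: $q=q_\infty$ is fixed and $\beta\to\beta_\infty\in(\beta_1,\infty)$}
Put
\[
g(x)=(x_1\cdots x_q)^{-1/2},\qquad\mathbb A(x)=\sum_{k<\ell}\sqrt{x_kx_\ell}\,(\mathfrak e_k-\mathfrak e_\ell)(\mathfrak e_k-\mathfrak e_\ell)^\dagger .
\]
For a non-degenerate critical point $\bc$ define
\[
\MM(\bc)=\Big(\frac{2\pi}N\Big)^{\frac{q-1}2}\frac{g(\bc)e^{-N\Phi(\bc)}}{\sqrt{|\det\nabla^2\Phi(\bc)|}},\qquad\CC(\bc)=\frac{\mu(\bc)}{2\pi N}\,\MM(\bc).
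\]
In the second formula $\bc$ is a gate and $-\mu(\bc)$ is the negative eigenvalue of $\mathbb A(\bc)\nabla^2\Phi(\bc)$.

If $\beta_\infty=q\in\{3,4\}$, let $\lambda=\lim N^{1/3}(\beta-q)\in[-\infty,\infty]$. Let $\bd_k$ be the unit vector in the direction $\mathfrak e_k-\be$, and put
\[
V_\lambda(z)=-\frac\lambda2|z|^2-\frac{q^2}6\sum_kz_k^3,\qquad\kappa_q(\lambda)=\frac1{q-1}\inf_G\int_Ee^{-V_\lambda}|\nabla G|^2 .
\]
The infimum is over $G\in H^1_{\rm loc}(E)$ such that $G(z+t\bd_k)\to\mathbf 1_{\{k=1\}}$ as $t\to\infty$, for every $k$ and almost every $z$. For $q=4$ we also put
\[
I_N=\int_0^{1/2}e^{-N\Psi(\zeta)}d\zeta,\qquad\Psi(\zeta)=2\phi(\tfrac14+\tfrac\zeta2)+2\phi(\tfrac14-\tfrac\zeta2).
\]
Define $\gamma_N=\KK/\MM(\bu_1)$, where
\[
\KK=\begin{cases}
\CC(\bv_1)&\text{if }\beta_\infty<\beta_3,\text{ or }\lambda=-\infty,\\
\CC(\bv_1)+q\,\CC(\bu_{1,2})&\text{if }\beta_\infty=\beta_3\text{ and }q\ge5,\\
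q\,\CC(\bu_{1,2})&\text{if }\beta_\infty>\beta_3,\text{ or }q=3\text{ and }\lambda=\infty,\\
q^{1+q/2}N^{-1-q/3}\kappa_q(\lambda)e^{-N\Phi(\be)}&\text{if }q=3,\ \lambda\in\mathbb R,\text{ or }q=4,\ \lambda\in(-\infty,0),\\
64N^{-2}I_N&\text{if }q=4\text{ and }\lambda\in[0,\infty].
\end{cases}
\]
Finally, set $p=\lim\MM(\be)/(\MM(\be)+q\MM(\bu_1))$ if $\beta_\infty\le\beta_2$, and $p=0$ otherwise. Thus $p=1$ if $\beta_\infty<\beta_2$.

\subsection{Main Result}
With $1/\infty=0$ and $e^{-t/0}=0$, define for $t>0$
\[
\mathfrak d(t)=\max\Big\{\Big(1-\frac1{q_\infty}\Big)e^{-t}+\frac p{q_\infty}e^{-t/p},\ (1-p)e^{-t/p}\Big\}.
\]

\begin{thm}\label{main}
In both cases, $d_N(t/\gamma_N)\to\mathfrak d(t)$ for every $t>0$. Consequently, for every $\delta\in(0,1)$,
\[
\lim_{N\to\infty}\gamma_N\,\Tm_\delta=\inf\{t>0:\mathfrak d(t)\le\delta\}.
\]
In particular, $\Tm_\delta\simeq\gamma_N^{-1}\log(1/\delta)$ whenever $q\to\infty$.
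\end{thm}

The proof is in Section \ref{sec3}. When $J\to0$, the two series in Case 1 are Riemann sums of Gaussian integrals. This gives the following special case.

\begin{cor}
Let $1\ll\log q\ll N$ and $\beta=b\log q$ with $b>1$ fixed. Then
\[
\frac{\Tm_\delta}{\log(1/\delta)}\simeq\begin{cases}
\dfrac{2\pi N\,e^{N[\Phi(\bv_1)-\Phi(\bu_1)]}}{q^{b/2}\sqrt{b(b-1)\log q}}&\text{if }b<2+\sqrt2,\\[3ex]
\dfrac{\sqrt2\,\pi N\,e^{N[\Phi(\bu_{1,2})-\Phi(\bu_1)]}}{q\,(1+\frac12q^{1-b/4})\sqrt{b\log q}}&\text{if }b>2+\sqrt2 .
\end{cases}
\]
\end{cor}

The term $q^{1-b/4}$ comes from sites that pass between the two competing colors by way of a third color. It dominates when $b<4$.

\begin{cor}\label{nocut}
Under \eqref{hyp} alone, $\liminf\Tm_\delta/\Tm_{1-\delta}>1$ for every $\delta\in(0,\frac12)$. Hence there is no cutoff along any subsequence.
\end{cor}

\begin{rem}
The points $\beta=q\in\{3,4\}$, excluded in \cite{KL26}, correspond to $\lambda=0$. We show in Proposition \ref{dual} that $\kappa_3(\lambda)\kappa_3(-\lambda)=\frac13$, so $\kappa_3(0)=1/\sqrt3$. For $\beta=q=4$, Laplace's method gives $I_N\simeq\Gamma(\frac54)(\frac3{4N})^{1/4}e^{-N\Phi(\be)}$. The prefactors of the mixing time are then of order $N$ and $N^{3/4}$, respectively.
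\end{rem}

\begin{rem}
Sequences with $\beta_N/\beta_1(q_N)\to1$ are not treated. The limit in Theorem \ref{main} is positive for all $\delta<1-1/q_\infty$. For $\delta\ge\mathfrak d(0+)$ it is zero, and then the theorem gives only an upper bound, as in \cite{KL26}.
\end{rem}

\subsection{History and Discussions}

\subsubsection*{Fixed Number of Colors}
For the heat-bath dynamics with $q=2$, Levin, Luczak and Peres \cite{LLP10} studied the three temperature regimes, and Ding, Lubetzky and Peres \cite{DLP09} allowed $\beta$ to depend on $N$. For fixed $q\ge3$, Cuff et al.\ \cite{CDLLPS12} proved cutoff below $\beta_1$, found the order $N^{4/3}$ at $\beta_1$, and gave an exponential lower bound above $\beta_1$. Jonasson \cite{Jon26} recently obtained the fast and slow regimes for a general class of mean-field chains.

\subsubsection*{Sharp Results at Low Temperatures}
Landim and Seo \cite{LS16} described the metastable behavior of a three-color model, and Lee \cite{Lee22} treated every fixed $q$. The closest earlier work is that of Kim and Lee \cite{KL26}. Using the reduction theory of \cite{BL10,LLM18}, they found the limit of $\Tm_\delta/(2\pi Ne^{N[H_\beta-\Phi(\bu_1)]})$ for fixed $q$ and fixed $\beta>\beta_1$, with $\beta\ne q$ if $q\in\{3,4\}$. (Their exponent $ND_\beta$ should be read as $\beta ND_\beta$, since their weights are $e^{-\beta NF_\beta}$.) These works rely on Laplace asymptotics in the fixed dimension $q-1$. Berglund and Gentz \cite{BG10} studied degenerate saddles of diffusions and their bifurcations, and pointed out the difficulty that arises when more than two valleys meet.

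\subsubsection*{Idea of Proof}
There are three ingredients.
\begin{itemize}
\item A non-asymptotic inequality compares the distance to equilibrium with that of a reduced chain. It involves only resistances and capacities, in the spirit of \cite{BEGK02}, and does not refer to a dimension.
\item For large $q$ we mark one color and forget the names of the others. At most $4^N$ states remain, whatever $q$ is. Two dimension-free moment bounds then reduce the capacities to one-dimensional sums. The lower bound uses random paths, as in \cite{BK90,BBI09}.
\item For bounded $q$ we compare the Dirichlet form with a continuum energy and evaluate the latter at the scale of the saddles. The identity for $\kappa_3$ is an instance of the planar duality of Keller and Dykhne \cite{Kel64,Dyk71}.
\end{itemize}

\subsubsection*{Organization of the Article}
Section \ref{sec2} contains the general inequality. Section \ref{sec3} reduces Theorem \ref{main} to three conditions. They are verified in Section \ref{sec4} for Case 1 and in Section \ref{sec5} for Case 2. Appendix \ref{secA} concerns $\kappa_q$.

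\section{General Strategy for Reversible Chains}\label{sec2}

Let $X$ be a finite irreducible chain with generator $\LL$. Suppose that it is reversible for a measure $\mm$ with normalization $\pi$. Inner products and norms refer to $\mm$. Write
\[
\DD(f,f')=-\langle f,\LL f'\rangle,\qquad\DD(f)=\DD(f,f),\qquad\RR(x,y)=\sup_f\frac{(f(x)-f(y))^2}{\DD(f)} .
\]
The resistance $\RR(x,y)$ is at most the sum of the inverse edge conductances along any path from $x$ to $y$.

Fix a partition $(A_k)$ of the state space and nonempty sets $M_k\subset A_k$, with union $M$. Put
\[
h_k(x)={\rm P}_x[X(\mathcal H_M)\in M_k],\qquad\mm_k=\langle1,h_k\rangle,\qquad\cp_k=\DD(h_k).
\]
The function $h_k$ minimizes $\DD$ among functions with the same values on $M$. The \emph{reduced chain} has generator $Q(k,\ell)=-\DD(h_k,h_\ell)/\mm_k$ and stationary law $\bar\pi(k)\propto\mm_k$. Define
\[
\Lambda=\sum_k\sum_{x\in A_k}\mm(x)\max_{y\in M_k}\RR(x,y),\qquad\gamma^*=\frac{\max_k\cp_k}{\min_k\mm(A_k)},\qquad\varpi=2\vee\log\frac1{\min\pi}.
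\]

\begin{lem}\label{osc}
For every function $u$, $|u(x)-u(y)|\le\RR(x,y)\|\LL u\|_1$. Moreover, $\|\LL h_k\|_1=2\cp_k$ and $\max_x{\rm E}_x\mathcal H_M\le\Lambda$.
\end{lem}

\begin{proof}
Let $v$ be the voltage of a unit current from $x$ to $y$, with $v(y)=0$. Then $0\le v\le\RR(x,y)$ and $u(x)-u(y)=-\langle\LL u,v\rangle$.

The function $\LL h_k$ has mean zero and vanishes off $M$. It is nonnegative on $M\setminus M_k$ and nonpositive on $M_k$, where its integral is $-\cp_k$.

Finally, ${\rm E}_x\mathcal H_M=\sum_yG(x,y)\mm(y)$ for the symmetric Green function $G$ of the chain killed on $M$. We have $G(x,y)\le G(y,y)\le\RR(y,z)$ for every $z\in M$.
\end{proof}

\begin{prop}\label{red}
There is $C$, depending only on the number of sets $A_k$, such that for all $x$ and $t>0$,
\begin{equation}\label{redeq}
\big|\tv({\rm P}_x[X(t)\in\cdot\,],\pi)-\tv(h(x)e^{tQ},\bar\pi)\big|\le C\Lambda\big[\gamma^*(1+\gamma^*t)^2+\varpi/t\big].
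\end{equation}
Here $h(x)$ is the row vector $(h_k(x))_k$. Moreover, for $x\in M_k$,
\begin{equation}\label{stay}
{\rm P}_x[\mathcal H_{M\setminus M_k}\le t]\le C\gamma^*(t+\Lambda).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\Lambda\gamma^*\le1/4$. Let $\bar u_k$ be the mean of $u$ on $A_k$, and let $\bar u=\sum\bar u_k\mathbf 1_{A_k}$. Lemma \ref{osc} gives, for $y\in M_k$,
\[
\mm(A_k)|u(y)-\bar u_k|\le\Lambda\|\LL u\|_1,\quad\|u-\bar u\|_1\le2\Lambda\|\LL u\|_1,\quad\|h_k-\mathbf 1_{A_k}\|_1\le2\Lambda\cp_k .
\]
In particular, $|\mm_k/\mm(A_k)-1|\le2\Lambda\gamma^*$. The integral of $\LL h_k$ over $M_\ell$ is $\mm_\ell Q(\ell,k)$. Therefore
\begin{align}
\langle u,h_k\rangle&=\mm_k\bar u_k+O(\Lambda\|\LL u\|_1+\Lambda\gamma^*\|u\|_1),\label{proj}\\
\langle u,\LL h_k\rangle&=\sum_\ell\mm_\ell\bar u_\ell\,Q(\ell,k)+O(\Lambda\gamma^*\|\LL u\|_1).\notag
\end{align}

Let $u_t$ be the density of $X(t)$ with respect to $\mm$, and let $P_k(t)=\langle u_t,h_k\rangle$. The function $U=\int_0^tu_sds$ satisfies $\|U\|_1=t$, $\|\LL U\|_1\le2$ and $\langle U,\LL h_k\rangle=P_k(t)-P_k(0)$. Hence
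\[
P(t)=h(x)+\int_0^tP(s)Q\,ds+O(\Lambda\gamma^*(1+\gamma^*t)).
\]
Since $Q=O(\gamma^*)$, this shows that $|P(t)-P(0)|\le C\gamma^*(t+\Lambda)$ for every initial state. The strong Markov property at $\mathcal H_{M\setminus M_k}$ then gives \eqref{stay}. Duhamel's formula gives
\[
P(t)=h(x)e^{tQ}+O(\Lambda\gamma^*(1+\gamma^*t)^2).
\]

It remains to bound $\|\LL u_t\|_1$. By Stein's theorem \cite[Chapter III, Theorem 1]{Ste70}, for $1<a<\infty$ the operator $e^{z\LL}$ is a contraction of $L^a(\pi)$ whenever $|\arg z|<\frac\pi2(1-|\frac2a-1|)$. Take $1/a=1-1/\varpi$. Cauchy's estimate bounds the norm of $\LL e^{t\LL}$ on $L^a(\pi)$ by $C\varpi/t$. The density of a point mass has $L^a(\pi)$-norm at most $e$. Thus $\|\LL u_t\|_1\le C\varpi/t$.

By \eqref{proj}, $u_t$ is within $C\Lambda(\varpi/t+\gamma^*)$ of $\sum_kP_k(t)\mathbf 1_{A_k}/\mm(A_k)$ in $L^1$. This proves \eqref{redeq}.
\end{proof}

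\section{Description of Metastability of the CWP Model}\label{sec3}

\subsubsection*{Metastable Sets}
We define sets $M_k\subset\Omega_N$, indexed by $k\in\fS$, and a symmetry group $\mathcal G$.
\begin{itemize}
\item In Case 1, $M_k$ consists of the constant configuration of color $k$. The set $M_0$ consists of the \emph{balanced} configurations, those with $|n_k-n_\ell|\le1$ for all $k,\ell$. We take $\fS=\llbracket0,q\rrbracket$ if $\rho\ge\frac12$ and $\fS=\llbracket1,q\rrbracket$ otherwise. The group $\mathcal G$ permutes the sites and the colors $2,\dots,q$.
\item In Case 2, $M_k=\{\sigma:|x-\bu_k(\beta_\infty)|\le q/N\}$. We take $\fS=\llbracket0,q\rrbracket$ if $\beta_\infty\le\beta_2$ and $\fS=\llbracket1,q\rrbracket$ otherwise. The group $\mathcal G$ permutes the sites.
\end{itemize}
Let $X$ be the projection of the Glauber dynamics onto the $\mathcal G$-orbits. It is a reversible chain with $\varpi=O(\beta N)$. We apply Section \ref{sec2} to $X$. In Case 1 we merge $M_2,\dots,M_q$ into one set $M_*$, so that the number of sets is bounded.

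We need a partition $(A_k)$ for which the following conditions hold.
\begin{itemize}
\item \textbf{[$\mathfrak{Sep}$: Separation of Scales]} $\Lambda\gamma_N\le e^{-c\beta N}$ and $\gamma^*\le e^{o(\beta N)}\gamma_N$.
\item \textbf{[$\mathfrak{Cap}$: Capacities]} If $0\in\fS$, then $\cp_1\simeq\cp_0/q\simeq\gamma_N\mm(A_1)$. If $0\notin\fS$, then $\cp_1\simeq(1-1/q)\gamma_N\mm(A_1)$.
\item \textbf{[$\mathfrak{Lift}$: Lifting]} For each $t>0$, $d_\sigma(t/\gamma_N)$ differs by $o(1)$ from the corresponding distance for $X$, uniformly in $\sigma\in M_k$ with $k\in\fS\cap\{0,1\}$.
\end{itemize}
By the symmetry of the colors, $\cp_0\le q\cp_1$ when $0\in\fS$.

\begin{thm}\label{thmU}
In Case 1 there is a partition satisfying $\mathfrak{Sep}$, $\mathfrak{Cap}$ and $\mathfrak{Lift}$.
\end{thm}

\begin{thm}\label{thmB}
In Case 2 there is a partition satisfying $\mathfrak{Sep}$, $\mathfrak{Cap}$ and $\mathfrak{Lift}$. With a suitable normalization of $\mm$, it also satisfies $\mm(A_k)\simeq\MM(\bu_k)$ for $k\in\fS$.
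\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Before any merging, the reduced chain on $\fS$ is exactly symmetric in the colors. If $0\in\fS$, put
\[
a=\frac{\cp_0}{q\mm_1},\qquad p_N=\bar\pi(0),\qquad e_t=e^{-at/p_N}.
\]
Here $a$ is the rate from a color to $0$. If $0\notin\fS$, set these three quantities to zero. Functions of the colors with sum zero decay at rate
\[
a'=a+\frac q{q-1}\Big(\frac{\cp_1}{\mm_1}-a\Big).
\]
Starting from $1$, the deviations from $\bar\pi$ at time $t$ of the masses of $\{0\}$, $\{1\}$ and $\llbracket2,q\rrbracket$ are
\[
-p_Ne_t,\qquad(1-\tfrac1q)e^{-a't}+\tfrac1qp_Ne_t,\qquad-(1-\tfrac1q)(e^{-a't}-p_Ne_t).
\]
Starting from $0$, the distance to $\bar\pi$ is $(1-p_N)e_t$. Merging the colors $2,\dots,q$ changes neither distance.

By $\mathfrak{Sep}$ we have $\mm_1\simeq\mm(A_1)$. By $\mathfrak{Cap}$, $a'\simeq\gamma_N$, and also $a\simeq\gamma_N$ if $0\in\fS$. If $q$ is bounded, then $p_N\to p$. Hence the larger of the two distances at time $t/\gamma_N$ tends to $\mathfrak d(t)$. If $q\to\infty$, it tends to $e^{-t}=\mathfrak d(t)$ whatever $p_N$ is.

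The error in \eqref{redeq} at this time vanishes by $\mathfrak{Sep}$. Thus $\mathfrak{Lift}$ and symmetry give $\max_{\sigma\in M}d_\sigma(t/\gamma_N)\to\mathfrak d(t)$. By Lemma \ref{osc} and the strong Markov property,
\[
d_N(t+s)\le\Lambda/s+\max_{\sigma\in M}d_\sigma(t).
\]
Since $\Lambda\gamma_N\to0$ and $\mathfrak d$ is continuous and strictly decreasing, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nocut}]
It suffices to consider subsequences as in Section \ref{sec:rate}. Since $\delta<\frac12\le\mathfrak d(0+)$, the limit of $\gamma_N\Tm_\delta$ is strictly larger than that of $\gamma_N\Tm_{1-\delta}$.
\end{proof}

\section{Proof of Theorem \ref{thmU}}\label{sec4}

In this section $\beta\to\infty$ and $\log q\le\beta$, so factors $e^{O(N+\beta)}$ are $e^{o(\beta N)}$. We take $\mm$ to be the image of the weights
\[
W(\sigma)=\exp\Big\{J\sum_k\binom{n_k}2\Big\}=e^{\beta N|x|^2/2-\beta/2}.
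\]
Put $\psi(s)=\rho(1-s)+s^2/2$, which is minimal at $s=\rho$, and $H=\psi(\rho)\vee\frac14$. The difference $\psi(\rho)-\frac14$ has the sign of $\rho-\rho_c$.

We first locate the critical points, using the sign of $\log(s/t)-\beta(s-t)$. With one large coordinate, this is negative for fixed $s$ close to $1$ and large $N$, and it tends to $+\infty$ as $s\to1$. So $s\to1$ for $\bu_1$. In the same way $s\to\frac12$ for $\bu_{1,2}$ if $\rho<\frac12$, and $s_N\to\rho$ if $\rho>0$. By \eqref{crit}, the small coordinates of $\bu_1$ have sum at most $e^{-c\beta}$. The same holds for $\bu_{1,2}$ if $\rho<\frac12$. It follows that
\begin{equation}\label{order}
\gamma_N=e^{-\beta N(1/2-H+o(1))},\qquad H<\tfrac12 .
\end{equation}

\subsection{Orbits and Resistances}
An orbit is determined by $n_1$ and a partition of the integer $N-n_1$. So there are at most $4^N$ orbits. Write the mass of the orbit of $\sigma$ as $e^{\beta N\ex(\sigma)}$. Every flip has rate at least $e^{-\beta/2}/N$. Hence two orbits joined by a path on which $\ex\ge h$ have resistance at most $e^{-\beta N(h-o(1))}$.

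Let $\eta=(\beta\wedge N)^{-1/2}$. Call a color \emph{big} if $x_k\ge\eta$, and let $s(\sigma)$ be the fraction of sites with a big color. The big colors and their sites can be chosen in at most $q^{1/\eta}(1+1/\eta)^N=e^{o(\beta N)}$ ways. The other colors contribute at most $\eta$ to $|x|^2$. Therefore, uniformly in $\sigma$,
\begin{equation}\label{exup}
\ex(\sigma)\le\rho+\sum_{k\ \rm big}x_k\Big(\frac{x_k}2-\rho\Big)+o(1)\le\psi(s(\sigma))+o(1).
\end{equation}
Let $B_0=\{s(\sigma)<\rho\}$. Let $B_1$ be the set where $s(\sigma)\ge\rho$ and $1$ is a most frequent color. Let $B_*$ be the rest.

\begin{lem}\label{paths}
Let $k\in\{0,1,*\}$. The orbit of each $\sigma\in B_k$ is joined to every orbit in $M_k$ by a path on which $\ex\ge\ex(\sigma)-o(1)$. Moreover, $\ex\ge\rho-o(1)$ on $M_0$, and $M_0$ is joined to $M_*$ by a path on which $\ex\ge\psi(\rho)-o(1)$.
\end{lem}

\begin{proof}
If $\nu$ colors are present, their counts can be ordered in at most $2^N$ distinct ways. So the orbit has size
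\begin{equation}\label{size}
\frac{N!}{\prod_kn_k!}\binom q\nu e^{O(N+\beta)}.
\end{equation}
Choose a most frequent color, preferring color $1$, and call it the leader. The path has three stages.

First, give the leading color to the sites of the other big colors, one at a time. The weight $W$ increases. The multinomial coefficient loses at most a factor $\eta^{-N}$, and the binomial coefficient at most a factor $q^{1/\eta}$.

Second, balance the other $q-1$ colors by recoloring a site from $i$ to $j$ whenever $n_i\ge n_j+2$. The multinomial coefficient and $\nu$ do not decrease. The coefficient $\binom q\nu$ increases with $\nu\le N$ if $q\ge2N$, and it is at most $4^N$ otherwise. The weight $W$ changes by at most a factor $e^{\eta\beta N}$.

The leader now occupies a fraction $s(\sigma)+o(1)$ of the sites. There are at least $(q'/2e)^n$ balanced colorings of $n$ sites with $q'$ colors. Indeed, the number is $q'!/(q'-n)!$ if $q'\ge n$, and it is at least $n!/(2n/q')^n$ otherwise. By \eqref{size}, a configuration with $m$ leading sites and a balanced remainder therefore has $\ex\ge\psi(m/N)-o(1)$.

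In the third stage we change $m$ by one at a time, keeping the remainder balanced. We go up to $N$ if $s(\sigma)\ge\rho$, and down to $\lceil N/q\rceil$ otherwise. By \eqref{exup} and the monotonicity of $\psi$ on either side of $\rho$, this path has the required property.

The set $M_0$ consists of one orbit or of two adjacent orbits. The third stage, run from $M_0$ with leader $2$, gives the remaining claims.
\end{proof}

If $\rho\ge\frac12$, take $A_k=B_k$. Then $\Lambda\le e^{o(\beta N)}$. If $\rho<\frac12$, take $A_1=B_1$ and $A_*=B_0\cup B_*$. Since $\ex\le\rho+o(1)$ on $B_0$, we then have $\Lambda\le e^{\beta N(\rho^2/2+o(1))}$, and $\rho^2/2<\frac18<\frac12-H$. In both cases
\begin{equation}\label{sep1}
\Lambda\gamma_N\le e^{-c\beta N},\qquad\min_k\mm(A_k)\ge e^{\beta N(1/2-o(1))}.
\end{equation}

\subsection{Two Moment Estimates}
Let $\bc=\bu_1$ and $i=1$, or let $\bc=\bu_{1,2}$, $i=2$ and $\rho<\frac12$. Let $\mathbf P$ be the law of independent colors with distribution $\bc$, on $N$ or $N-1$ sites. Put
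\[
\tau=\sum_{k>i}c_k\le e^{-c\beta},\qquad n=\sum_{k>i}n_k,\qquad Y=\frac{(n-N\tau)^2}i+\sum_{k>i}(n_k-Nc_k)^2 .
\]
Since $\log c_k-\beta c_k$ does not depend on $k$, completing the square gives, for $\sigma\in\Omega_N$,
\begin{equation}\label{tilt}
W(\sigma)=e^{-\beta/2-N\Phi(\bc)}\,\mathbf P(\sigma)\exp\Big\{\frac J2Y+\frac J4(n_1-n_2)^2\mathbf 1_{\{i=2\}}\Big\}.
\end{equation}

\begin{lem}\label{rare}
We have $J(Y+n)\to0$ in probability. For every $K>0$ and all small $r>0$,
\[
\mathbf E[e^{KJ(Y+n)};\,n\le rN]\to1,
\]
and the event $\{n>N\sqrt\tau\}$ contributes at most $e^{-c\beta}$ to this expectation.
\end{lem}

\begin{proof}
The first claim holds because $\mathbf E[J(Y+n)]\le C\beta\tau$. Note that $Y\le2(n+N\tau)^2$. A given value $n\in(N\sqrt\tau,rN]$ has probability at most $(eN\tau/n)^n\le(e\sqrt\tau)^n$. At this value the integrand is at most $e^{CKr\beta n}$. For small $r$, the sum over these $n$ is at most $e^{-c\beta}$.

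On $\{n\le N\sqrt\tau\}$ we have $Jn\le\beta\sqrt\tau\to0$ and $\sqrt Y\le CN\sqrt\tau$. Up to an error $2\tau$, $\sqrt Y$ is the norm of a sum $S$ of independent centered vectors, each of norm at most $B=3$, with total variance at most $V=2N\tau$. Bernstein's inequality in Hilbert space \cite{Pin94} states that
\[
\mathbf P[|S|\ge y]\le2e^{-y^2/(2V+2By)}.
\]
Hence $\mathbf P[J|S|^2\ge y,\ n\le N\sqrt\tau]\le2e^{-cy/(\beta\sqrt\tau)}$ for all $y>0$. The claim follows.
\end{proof}

Next suppose that $\rho>0$, and put $q'=q-1$. Let $\omega_1,\dots,\omega_N$ be independent and uniform on $q'$ colors. Let $Z_i$ be the number of equal pairs among $\omega_1,\dots,\omega_i$, minus its mean $\binom i2/q'$. Let $\mathcal A_i$ be the event that no color occurs more than $rN$ times among these $i$ variables.

\begin{lem}\label{coll}
We have $J\max_i|Z_i|\to0$ in probability. If $r<\rho/5$, then $\max_i{\rm E}[e^{JZ_i};\mathcal A_i]\le1+o(1)$.
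\end{lem}

\begin{proof}
The sequence $Z_i$ is a martingale. In terms of the counts $n_k$ after $i$ steps, its next increment is $n_{\omega_{i+1}}-i/q'$. The conditional variance is
\[
\frac1{q'}\sum_k\Big(n_k-\frac i{q'}\Big)^2\le\frac{2Z_i+N}{q'} .
\]
Thus ${\rm E}(JZ_N)^2\le\beta^2/q'\to0$, and Doob's inequality gives the first claim.

Let $0\le a\le2J$. On $\mathcal A_i$ the increment is at most $rN$, and $e^{arN}\le\sqrt{q'}$. The inequality $e^y\le1+y+\frac12y^2e^{y\vee0}$ gives
\[
{\rm E}[e^{aZ_{i+1}};\mathcal A_{i+1}]\le e^{2J^2N/\sqrt{q'}}\,{\rm E}\big[e^{(a+a^2/\sqrt{q'})Z_i};\mathcal A_i\big].
\]
Iterate this from $a=J$. In $N$ steps $a$ grows by at most $4J\beta/\sqrt{q'}\le J$, so the iteration is legitimate. The resulting bound is $e^{2\beta^2/\sqrt{q'}}\to1$.
\end{proof}

From now on $r>0$ is small and fixed. On $A_1\cap\{x_1\le1-r\}$, \eqref{exup} gives, with $s=s(\sigma)\ge\rho$,
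\[
\ex\le\rho(1-s)+\tfrac12s\,(s\wedge(1-r))+o(1)\le\tfrac12-c .
\]
Therefore \eqref{tilt} and Lemma \ref{rare} yield
\begin{equation}\label{mass}
\mm(A_1)\simeq e^{-\beta/2-N\Phi(\bu_1)}.
\end{equation}
Put $\CC^{\rm dis}=\gamma^{\rm dis}\mm(A_1)$ and $\CC^{\rm dir}=\gamma^{\rm dir}\mm(A_1)/q$.

\subsection{The Two Channels}
A \emph{cavity} is a coloring $\xi$ of $N-1$ sites. Write $\xi k$ for its completion by the color $k$, and $a_k=e^{Jn_k(\xi)/2}$. Define $W(\xi)$ by the first formula for $W$, so that $W(\xi k)=W(\xi)a_k^2$. If $f$ is symmetric in the sites, then
\begin{equation}\label{cav}
\DD(f)=\sum_\xi W(\xi)\sum_{k<\ell}a_ka_\ell\,(f(\xi k)-f(\xi\ell))^2 .
\end{equation}
Passing to subsequences, we may assume that $J\to0$ or $\liminf J>0$. Choose $j_N$ with $1+J^{-1/2}\ll j_N\ll\sqrt N$, and with $Jj_N\to0$ if $J\to0$.

\subsubsection*{Disordering Channel}
Let $\rho\ge\rho_c$. Consider the cavities with $n_1=m$, where $|m/N-\rho|\le r$, and with $n_k\le rN$ for $k\ge2$. They satisfy
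\[
q'\le\sum_{\ell\ge2}a_\ell\le q'+\beta e^{\beta r}\simeq q'.
\]
By Lemma \ref{coll}, the total weight in \eqref{cav} of their pairs $\{1,\ell\}$ is at most $(1+o(1))\mathsf c_m$, where
\begin{equation}\label{cm}
\mathsf c_m=\binom{N-1}m(q')^{N-m}e^{\frac J2[m^2+(N-m)^2/q']}\simeq\sqrt{\frac{N-m}{2\pi Nm}}\,e^{-N\varphi(m/N)}
\end{equation}
and $\varphi(s)=\Phi(s,\frac{1-s}{q'},\dots,\frac{1-s}{q'})$. In this range $\varphi''=-\beta+O(1)$, and $\varphi'(s_N)=0$. Hence
\[
N[\varphi(m/N)-\Phi(\bv_1)]=-\tfrac12(J+O(1/N))(m-Ns_N)^2 .
\]
Since $1/N\ll J$, it follows from \eqref{mass} that
\begin{equation}\label{series}
\sum_{|m/N-\rho|\le r}\mathsf c_m^{-1}\simeq\sum_{|m-Ns_N|\le j_N}\mathsf c_m^{-1}\simeq\frac1{\CC^{\rm dis}} .
\end{equation}

\subsubsection*{Direct Channel}
Let $\rho\le\rho_c$ and $\bc=\bu_{1,2}$. For real numbers $f_k$,
\begin{equation}\label{star}
\sum_{k<\ell}a_ka_\ell(f_k-f_\ell)^2=\Big(\sum_ka_k\Big)\min_z\sum_ka_k(f_k-z)^2\ge\frac{a_1a_2\sum_ka_k}{a_1+a_2}(f_1-f_2)^2 .
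\end{equation}
Equality holds if $f_k=(a_1f_1+a_2f_2)/(a_1+a_2)$ for all $k\ge3$.

A \emph{line} is a specification of $(n_3,\dots,n_q)$ with $n\le rN$. The cavities of a line with $n_1-n_2=j$ link the states with $n_1-n_2=j-1$ and $j+1$. Here $j\equiv N-1-n\pmod2$. For $|j|\le rN$ we have
\begin{gather*}
W(\xi)a_1a_2=c_1e^{-\beta/2-N\Phi(\bc)}\,\mathbf P(\xi)\,e^{JY/2+J(j^2+1)/4},\qquad c_1\to\tfrac12,\\
\frac{\sum_ka_k}{a_1+a_2}=e^{O(Jn)}\Big(1+\frac{(q-2)e^{-J(N-1)/4}}{2\cosh(Jj/4)}\Big),\qquad
\mathbf P[j\mid\text{line}]=\sqrt{\frac2{\pi N}}\,e^{O((1+n+j^2)/N)} .
\end{gather*}
The first identity is \eqref{tilt} applied to $\sqrt{W(\xi1)W(\xi2)}$. The total weight that the right-hand side of \eqref{star} gives to this link is therefore
\begin{equation}\label{link}
(1+o(1))\,\CC^{\rm dir}\,\frac\Theta{\theta_j}\,\mathbf P(\text{line})\,e^{O(J(Y+n)+j^2/N)},
\end{equation}
with absolute implied constants.

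We have $e^{-Jj^2/4}\le\theta_j/\theta_0\le e^{-J(j^2-|j|)/4}$. So, for sums over $j\equiv N-1\pmod2$ and any fixed $K$,
\begin{equation}\label{theta}
\sum_{|j|\le j_N}\theta_j\simeq\sum_j\theta_je^{Kj^2/N}\simeq\Theta .
\end{equation}
If $J\to0$, this holds for the other parity too. If $\liminf J>0$, then $N\sqrt\tau<1$. In that case Lemma \ref{rare} shows that the factors $\mathbf P(\text{line})e^{O(J(Y+n))}$ of the lines with $n\ge1$ have sum at most $e^{-c\beta}$.

\subsection{Capacities}

\begin{lem}\label{upU}
$\cp_1\le(1+o(1))\big(\CC^{\rm dis}+(q-1)\CC^{\rm dir}\big)$.
\end{lem}

\begin{proof}
We use the test function $f=F_1(n_1)F_2(n_1-\max_{k\ge2}n_k)$, where $F_1$ and $F_2$ increase from $0$ to $1$.

If $\rho<\rho_c$, let $F_1=\mathbf 1_{[\rho N,\infty)}$. Otherwise let $F_1(m+1)-F_1(m)$ be proportional to $\mathsf c_m^{-1}\mathbf 1_{\{|m-Ns_N|\le j_N\}}$.

If $\rho>\rho_c$, let $F_2=\mathbf 1_{(0,\infty)}$. Otherwise require, for $j\equiv N-1\pmod2$,
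\[
F_2(j+1)-F_2(j-1)\propto\theta_j\mathbf 1_{\{|j|\le j_N\}},\qquad F_2(j)=\frac{e^{Jj/4}F_2(j+1)+e^{-Jj/4}F_2(j-1)}{2\cosh(Jj/4)} .
\]

A flip changes $f$ only in the following two situations, up to errors $o(1)$ in $x$.

(a) $x_1=\rho\ge\max_{k\ge2}x_k$. Then \eqref{exup} gives $\ex\le\psi(\rho)+o(1)$. It gives $\ex\le\psi(\rho)-c$ if some other color exceeds the fraction $r$.

(b) $x_1=\max_{k\ge2}x_k\ge\rho$. Then \eqref{exup} gives
\[
\ex\le\max\{\rho-2\rho x_1+x_1^2,\ x_1/2\}+o(1).
\]
This maximum is strictly increasing on $[\rho,\frac12]$ and equals $\frac14$ at $\frac12$.

The total jump rate is at most $qe^{\beta/2}$. Hence the orbits with $\ex\le H-c$ contribute at most $e^{\beta N(H-c/2)}$ to $\DD(f)$, which is negligible by \eqref{order} and \eqref{mass}. There remain the disordering channel of color $1$, if $\rho\ge\rho_c$, and the $q-1$ direct channels containing color $1$, if $\rho\le\rho_c$.

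In the disordering channel $f=F_1$. The cost is at most $(1+o(1))\CC^{\rm dis}$, by \eqref{cm} and \eqref{series}.

In a direct channel $f=F_2$. If $n$ is even, equality holds in \eqref{star}. By \eqref{link} and \eqref{theta}, such a line costs
\[
(1+o(1))\,\CC^{\rm dir}\,\mathbf P(\text{line})\,e^{O(J(Y+n))}.
\]
For odd $n$, note that $\theta_{j\pm1}/\theta_j$ and $a_1/a_2$ are $e^{O(Jj_N)}$ in the relevant range. If $J\to0$, these ratios tend to $1$, and the boundedly many links at the ends of the range are negligible. So the same formula holds. If $\liminf J>0$, the cost of an odd line is larger by at most a factor $e^{O(Jj_N)}=e^{o(\beta)}$, while these lines have total weight at most $e^{-c\beta}$. In both cases, Lemma \ref{rare} shows that the channel costs $(1+o(1))\CC^{\rm dir}$.
\end{proof}

All the capacities are at most $2q\cp_1\le e^{\beta N(H+o(1))}$. Together with \eqref{sep1}, this proves $\mathfrak{Sep}$.

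For the lower bound, let $f=h_0$ if $0\in\fS$ and $f=h_1$ otherwise. Let $b_k$, $k\in\llbracket0,q\rrbracket$, be the value of $f$ at a point of $M_k$. Call $\sigma$ \emph{deep} if $\ex(\sigma)\ge H+c$. By Lemmas \ref{osc} and \ref{paths}, at a deep configuration $f$ is within $e^{-c'\beta N}$ of $b_0$, $b_1$ or $b_2$, according as $\sigma$ lies in $B_0$, $B_1$ or $B_*$.

\begin{lem}\label{lowU}
We have
\[
\DD(f)\ge(1-o(1))\Big[\CC^{\rm dis}\sum_{k\ge1}(b_k-b_0)^2+\CC^{\rm dir}\sum_{1\le k<\ell}(b_k-b_\ell)^2\Big]-e^{\beta N(H-c)} .
\]
\end{lem}

\begin{proof}
Different channels use different cavities, so we may treat them separately. The argument is the same for all colors and for all pairs of colors.

Consider the direct channel of $\{1,2\}$. Keep the lines with $n\le r^3N$ and the links with $|j|\le rN$. At the two ends of such a line,
\[
|x|^2\ge\tfrac12(1-r^3)^2+\tfrac12r^2-o(1)\ge\tfrac12+c .
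\]
So both ends are deep. By \eqref{star}, \eqref{link}, \eqref{theta}, Lemma \ref{rare} and the Cauchy--Schwarz inequality on each line, the channel contributes at least
\[
(1-o(1))\,\CC^{\rm dir}\big[(b_1-b_2)^2-e^{-c\beta N}\big].
\]
If $\liminf J>0$, only the line $n=0$ is used here.

Consider the disordering channel of color $1$. Let the $\omega_i$ be uniform on the other colors, and put $\sigma^m=(\omega_1,\dots,\omega_{N-m},1,\dots,1)$. Since $a_\ell\ge1$, the channel contributes at least
\[
(1-o(1))\,{\rm E}\Big[\sum_{|m/N-\rho|\le r}\mathsf c_m\,e^{JZ_{N-1-m}}\big(f(\sigma^{m+1})-f(\sigma^m)\big)^2;\ \mathcal A_N\Big].
\]
The following statements hold with probability tending to one.
\begin{itemize}
\item $J\max_i|Z_i|=o(1)$, by Lemma \ref{coll}.
\item No color is big in $\omega$. The contrary has probability at most $q2^N(q')^{-\eta N}$.
\item The orbit of each endpoint $\sigma^m$ has probability at least $5^{-N}$, since there are at most $4^N$ orbits.
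\end{itemize}
In that event the orbit of an endpoint has size at least $5^{-N}(q')^{N-m}$. So its exponent is at least $\psi(\rho\pm r)-o(1)$. Both endpoints are therefore deep, one in $B_0$ and one in $B_1$. The Cauchy--Schwarz inequality along the path and \eqref{series} give the bound
\[
(1-o(1))\,\CC^{\rm dis}\big[(b_1-b_0)^2-e^{-c\beta N}\big].
\]
Summing over the $e^{o(\beta N)}$ channels completes the proof.
\end{proof}

If $0\in\fS$, then $\CC^{\rm dir}=0$, and Lemma \ref{lowU} gives $\cp_0\ge(1-o(1))q\CC^{\rm dis}$. If $0\notin\fS$, minimizing over $b_0$ gives
\[
\cp_1\ge(1-o(1))(1-1/q)(\CC^{\rm dis}+q\CC^{\rm dir}).
\]
We have $q\to\infty$ whenever $\CC^{\rm dis}\ne0$. So these bounds match Lemma \ref{upU}, and $\mathfrak{Cap}$ follows.

\subsection{Lifting}
Starting from $M_1$, the law of the dynamics is $\mathcal G$-invariant at all times. Its distance from $\mu_N$ thus equals that of $X$.

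It remains to consider $\rho\ge\frac12$ and $\sigma\in M_0$. Let $\sigma'\in M_0$ differ from $\sigma$ at $D$ sites, and put $t_0=N/q$. Consider the trajectories on $[0,t_0]$ in which each of these sites flips once, directly to its final color, and nothing else happens. Along them $n_k\le2\lceil N/q\rceil$, so $Jn_k=o(\beta)$. Each flip then has rate at least $e^{-o(\beta)}/N$. The total jump rate is at most
\[
\sum_\ell e^{Jn_\ell/2}\le q+\beta e^{o(\beta)}\le2q .
\]
These trajectories have probability at least $(t_0e^{-o(\beta)}/N)^De^{-2qt_0}\ge q^{-N}e^{-o(\beta N)}$. Since $|M_0|\ge(q/2e)^N$, the law at time $t_0$ dominates $\varepsilon_N$ times the uniform law on $M_0$, where $\varepsilon_N=e^{-o(\beta N)}$.

We now use the splitting construction \cite{Num78}. From $M_0$, run a trial of duration $t_0$ which succeeds with probability $\varepsilon_N$ and which, if successful, ends at a uniform point of $M_0$. After a failure, wait for the next visit to $M_0$ and repeat. Let $\mathcal T$ be the end of the first successful trial. The configuration at time $\mathcal T$ is uniform on $M_0$ and independent of $\mathcal T$. By Lemma \ref{osc},
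\[
{\rm E}[\mathcal T\wedge\mathcal H_{M\setminus M_0}]\le(t_0+\Lambda)/\varepsilon_N\le e^{o(\beta N)}.
\]
Together with \eqref{stay} and \eqref{order}, this gives ${\rm P}[\mathcal T>\gamma_N^{-1/2}]\to0$. The law at time $t/\gamma_N$ is therefore within $o(1)$ of a $\mathcal G$-invariant law. This proves $\mathfrak{Lift}$ and completes the proof of Theorem \ref{thmU}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec5}

Now $q$ is fixed, and $X$ is the magnetization chain on $\Xi_N=\Xi\cap N^{-1}\mathbb Z^q$. It jumps by $(\mathfrak e_\ell-\mathfrak e_k)/N$ at rate $x_ke^{-\beta(x_k-x_\ell-1/N)/2}$. We take
\[
\mm(x)=\sqrt q\,\Big(\frac{2\pi}N\Big)^{\frac{q-1}2}\frac{N!}{\prod_k(Nx_k)!}\,e^{\beta N|x|^2/2}.
\]
Let $P$ be a fundamental cell of the lattice, so that $|P|=\sqrt qN^{1-q}$. By Stirling's formula, $\mm\simeq|P|\,g\,e^{-N\Phi}$ locally uniformly in the interior of $\Xi$, and $\mm=N^{O(1)}e^{-N\Phi}$ everywhere.

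Over a distance $O(1/N)$, $\Phi$ varies by $O(N^{-1}\log N)$. Hence, if $x,y\in\Xi_N$ lie within $O(1/N)$ of a curve on which $\Phi\le h$, a self-avoiding lattice path along the curve gives
\begin{equation}\label{curve}
\RR(x,y)\le N^Ce^{Nh}.
\end{equation}

Write $\Phi_\infty=\Phi_{\beta_\infty}$. If $\beta_\infty=q\in\{3,4\}$, let $\Sigma=\{\be\}$ and $H=\Phi_\infty(\be)$. Otherwise let $\Sigma$ be the set of gates of $\Phi_\infty$, and let $H=H_{\beta_\infty}$. In all cases $\KK=e^{-N(H+o(1))}$.

\subsection{Separation of Scales and Lifting}
For $x\in\Xi_N$, consider the component of $\{\Phi_\infty<\Phi_\infty(x)+1/N\}$ containing $x$. A minimizer of $\Phi_\infty$ on it is one of the points $\bu_k(\beta_\infty)$. Put $x$ in $A_k$, or in $A_1$ if $k=0\notin\fS$.

The set $A_k$ contains all lattice points in a fixed neighborhood of its minimum. Outside any such neighborhood, $\Phi_\infty$ exceeds that minimum by a constant on $A_k$. Laplace's method gives $\mm(A_k)\simeq\MM(\bu_k)$. By \eqref{curve}, we have $\Lambda\le e^{N[\Phi(\bv_1)-\Phi(\be)+o(1)]}$ if $\beta_2<\beta_\infty<q$, and $\Lambda\le e^{o(N)}$ otherwise. In view of (F1) and (F3), $\mathfrak{Sep}$ will follow from $\mathfrak{Cap}$.

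For $\mathfrak{Lift}$ we use the matching coupling of \cite{LLP10}. Given two configurations with the same magnetization, match the sites of one to sites of the same color in the other, fixing the sites where they agree. Flip matched sites simultaneously to the same color, and rematch after each jump. No agreement is destroyed, and each disagreement disappears at rate at least $c/N$. Start the second copy uniformly on the orbit of the first. Its law is $\mathcal G$-invariant at all times, and the two copies differ at time $t$ with probability at most $Ne^{-ct/N}$. This proves $\mathfrak{Lift}$.

It remains to prove $\mathfrak{Cap}$, in which $\gamma_N\mm(A_1)\simeq\KK$.

\subsection{From the Lattice to the Continuum}
For small $r>0$, put
\[
\mathscr E_r(G)=\sum_{\bc\in\Sigma}\frac{g(\bc)}{N^2}\int_{B(\bc,r)}e^{-N\Phi}\,\nabla G\cdot\mathbb A(\bc)\nabla G .
\]
Note that $\mathbb A(\be)$ is the identity on $E$ and that $g(\be)=q^{q/2}$.

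\begin{lem}\label{transfer}
The following hold for large $N$.
\begin{enumerate}
\item For each $f:\Xi_N\to\mathbb R$ there is a Lipschitz function $\hat f$ near $\Sigma$ with $\mathscr E_r(\hat f)\le(1+Cr)\DD(f)$. Each value of $\hat f$ is an average of values of $f$ within distance $C/N$.
\item Let $G=G_N$ be uniformly bounded and Lipschitz on the balls $B(\bc,2r)$, $\bc\in\Sigma$. Suppose that $G$ is locally constant on an $N$-independent neighborhood of $\{\Phi_\infty\le H\}\setminus\bigcup_\bc B(\bc,r)$. Then the averages $\bar G(x)$ of $G$ over the cells $x+P$ satisfy
\[
\DD(\bar G)\le(1+Cr)\mathscr E_{2r}(G)+o(\KK).
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $B(\bc,2r)$ we have $|\nabla\Phi|\le Cr$. So an edge in the direction $v=(\mathfrak e_\ell-\mathfrak e_k)/N$ has conductance
\[
(1+O(r))\,|P|\,g(\bc)\sqrt{c_kc_\ell}\,e^{-N\Phi(y)}
\]
for every $y$ within $C/N$ of that edge.

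For (1), extend $f$ to be constant on the cells. Let $\hat f(x)={\rm E}f(x+\sum_vU_vv)$, where $v$ runs over the above directions with $k<\ell$ and the $U_v$ are independent and uniform on $[0,1]$. This is a box spline approximation. With $S_v=\sum_{v'\ne v}U_{v'}v'$, we have
\[
v\cdot\nabla\hat f(x)={\rm E}[f(x+S_v+v)-f(x+S_v)].
\]
Apply Jensen's inequality, integrate, and sum over $v$.

For (2), Jensen's inequality gives
\[
|P|\,(\bar G(x+v)-\bar G(x))^2\le\int_0^1dt\int_{x+tv+P}(v\cdot\nabla G)^2 .
\]
Sum this over the edges in the balls $B(\bc,3r/2)$. Any other edge on which $\bar G$ varies has $\Phi_\infty\ge H+c$.
\end{proof}

Upper bounds will come from part (2). They are always proved first, so in the lower bounds we know that the capacities are $O(\KK)$.

For the lower bounds, let $f=h_0$ if $0\in\fS$ and $f=h_1$ otherwise. Let $b_k$, $k\in\llbracket0,q\rrbracket$, be the value of $f$ at a point of $M_k$. Put $H_N=-N^{-1}\log\KK$. Call a point \emph{$k$-deep} if it is joined to $\bu_k(\beta_\infty)$ by a curve on which $\Phi\le H_N-N^{-1}(\log N)^{3/2}$. By Lemma \ref{osc} and \eqref{curve},
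\begin{equation}\label{deep}
\hat f=b_k+o(1)\qquad\text{uniformly at $k$-deep points.}
\end{equation}

A \emph{tube} is a family of segments $\{y+tw(y)\bd:-t_-\le t\le t_+\}$, $y\in S$, inside a ball $B(\bc,r)$ with $\bc\in\Sigma$. Here $\bd$ is a unit eigenvector of $\mathbb A(\bc)$, the set $S$ lies in a hyperplane orthogonal to $\bd$, $w>0$, and $t_\pm\to\infty$. We require that, uniformly in $y$, the function
\begin{equation}\label{tube}
t\mapsto N[\Phi(y+tw(y)\bd)-\Phi(y)]
\end{equation}
converge locally uniformly to $-t^2/2$ and be at most $C-ct^2$ on $[-t_-,t_+]$. The \emph{conductance} of the tube is the total mass of the measure
\[
\omega(dy)=\frac{g(\bc)\,\bd\cdot\mathbb A(\bc)\bd}{N^2}\,\frac{e^{-N\Phi(y)}}{\sqrt{2\pi}\,w(y)}\,dy\qquad\text{on }S.
\]

\begin{lem}\label{tubes}
Consider a fixed number of tubes with conductances $\CC_i=O(\KK)$. Suppose that for each $T$ their parts $\{|t|\le T\}$ are disjoint for large $N$. Suppose also that the increment of $\hat f$ along the segments of the $i$-th tube is $\delta_i+o(1)$ in $L^2(\omega/\CC_i)$. Then
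\[
(1+Cr)\DD(f)\ge\sum_i\delta_i^2\CC_i-o(\KK).
\]
\end{lem}

\begin{proof}
Let $\mathscr E_i(T)$ be the contribution to $\mathscr E_r(\hat f)$ of the part $\{|t|\le T\}$ of the $i$-th tube. Apply the Cauchy--Schwarz inequality on each segment, separately for $|t|\le T$ and $|t|>T$. The $L^2(\omega)$-norm of the increment is then at most
\[
(1+o(1))\mathscr E_i(T)^{1/2}+Ce^{-cT^2}\mathscr E_r(\hat f)^{1/2}.
\]
Square and sum over $i$. Since $\mathscr E_r(\hat f)\le(1+Cr)\DD(f)=O(\KK)$, the claim follows on letting $N\to\infty$ and then $T\to\infty$.
\end{proof}

Below, $\chi$ is the distribution function of a standard Gaussian conditioned on $[-L,L]$. Thus $\int(\chi')^2e^{t^2/2}dt\to(2\pi)^{-1/2}$ as $L\to\infty$. We write $o_L(1)$ for a term that vanishes when $N\to\infty$ and then $L\to\infty$. At the end of each argument we let $r\to0$.

\subsection{Non-degenerate Gates}\label{sec:morse}
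We state the Gaussian computation at a general scale $\alpha=\alpha_N\le1$ with $N\alpha^3\to\infty$. Let $\bc$ be $\bv_k$ or $\bu_{k,\ell}$, and suppose that $\alpha^{-1}\nabla^2\Phi(\bc)$ tends to a non-degenerate form of index one. The unstable direction $\bd$ is $\bd_k$ or $(\mathfrak e_k-\mathfrak e_\ell)/\sqrt2$, respectively. By symmetry, it is also an eigenvector of $\mathbb A$. Put $w=(N|\partial_\bd^2\Phi(\bc)|)^{-1/2}$. Then $w\ll\alpha$ and $Nw^3\to0$, so $N\Phi$ is asymptotically quadratic at scale $w$. Gaussian integration gives two facts.
\begin{itemize}
\item[(U)] Let $G=\chi((x-\bc)\cdot\bd/w)$ within distance $c\alpha$ of $\bc$. Suppose that $|\nabla G|\le C/w$ and that, on the support of $\nabla G$,
\begin{equation}\label{dom}
\Phi(x)-\Phi(\bc)\ge c\alpha|x-\bc|^2-C_L/N .
\end{equation}
By dominated convergence, the energy of $G$ is $(1+o_L(1))\CC(\bc)$, and it concentrates at distance $O(w)$ from $\bc$. Near $\bc$, \eqref{dom} follows from Taylor's formula.
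\item[(L)] A tube of width $w$ whose base $S$ is the disc of radius $Lw$ around $\bc$ has conductance $(1+o_L(1))\CC(\bc)$.
\end{itemize}

Suppose now that we are not in the case $\beta_\infty=q\in\{3,4\}$, and take $\alpha=1$. For $b'\in\mathbb R^{\llbracket0,q\rrbracket}$ put
\[
\mathscr Q(b')=\mathbf 1_{\{\beta_\infty\le\beta_3\}}\CC(\bv_1)\sum_{k\ge1}(b'_k-b'_0)^2+\mathbf 1_{\{\beta_\infty\ge\beta_3\}}\CC(\bu_{1,2})\sum_{1\le k<\ell}(b'_k-b'_\ell)^2 .
\]
On a small fixed ball around the gate between $\mathcal W_k$ and $\mathcal W_\ell$, with $\bd$ pointing into $\mathcal W_k$, let
\[
G=b'_\ell+(b'_k-b'_\ell)\chi((x-\bc)\cdot\bd/w).
\]
Elsewhere let $G=b'_k$, where $\mathcal W_k$ is a nearest set from (F2) for $\Phi_\infty$. Near a gate, the two sets lie in opposite cones around $\pm\bd$. So Lemma \ref{transfer}(2) applies, and (U) gives $\DD(\bar G)\le(1+Cr)\mathscr Q(b')+o_L(1)\KK$.

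Take $b'_k=\mathbf 1_{\{k=1\}}$ for $k\ge1$. Take $b'_0=0$ if $0\in\fS$, and $b_0'=1/q$ otherwise. This gives the upper bound on $\cp_1$ in $\mathfrak{Cap}$.

For the lower bound, use the tubes in (L) with $t_\pm=r/(2w)$. The conditions on \eqref{tube} follow from Taylor's formula, and the endpoints are deep by (F2). Lemma \ref{tubes} and \eqref{deep} give $\DD(f)\ge\mathscr Q(b)-o(\KK)$. If $0\in\fS$, then $\mathscr Q(b)=q\KK$. Otherwise $\mathscr Q(b)\ge(1-1/q)\KK$. This proves $\mathfrak{Cap}$.

\subsection{The Degenerate Windows}
Let $\beta_\infty=q\in\{3,4\}$ and $\epsilon=\beta-q$. We must show that $\cp_1\simeq(1-1/q)\KK$. Put $\alpha=|\epsilon|$ if $|\lambda|=\infty$, and $\alpha=N^{-1/3}$ otherwise. Since $\phi''''\ge2$ on $(0,1]$, for $\be+y\in\Xi$ we have
\begin{equation}\label{taylor}
V_\epsilon(y)+c|y|^4\le\Phi(\be+y)-\Phi(\be)\le V_\epsilon(y)+C|y|^4,\qquad V_\epsilon(\alpha z)=\alpha^3V_{\epsilon/\alpha}(z).
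\end{equation}
Let $\mathcal P_k=\{z\in E:z_k=\max_jz_j\}$. The boundaries of these cones are the \emph{walls}. By Lemma \ref{wall}, $\sum z_k^3\le0$ on the walls. So $\{\Phi_\infty\le H\}$ meets the translated walls only at $\be$. All our test functions are locally constant outside an $o(1)$-neighborhood of these walls, and therefore Lemma \ref{transfer}(2) applies to them.

A point $x\in\be+\mathcal P_k$ is $k$-deep as soon as
\begin{equation}\label{fold}
\Phi(x)<\Phi(\be)\wedge\big(H_N-2N^{-1}(\log N)^{3/2}\big).
\end{equation}
Indeed, by (F1), $x$ is joined within $\{\Phi<\Phi(x)+1/N\}$ to some $\bu_j$ with $j\ge1$. Rearrange the coordinates along this curve into the order of those of $x$. This preserves continuity and $\Phi$, and the new curve ends at $\bu_k$.

\subsubsection*{The Case $\lambda=-\infty$}
The function $\alpha^{-3}[\Phi(\be+\alpha z)-\Phi(\be)]$ tends to $V_{-1}$ in $C^3_{\rm loc}$. The limit has the critical point
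\[
z^*=((q-1)t,-t,\dots,-t),\qquad t=\frac2{q^2(q-2)},
\]
with Hessian eigenvalues $-1$ and $q/(q-2)$. Hence $\bv_1=\be+\alpha(z^*+o(1))$, and the computation in Section \ref{sec:morse} applies. Put
\[
G_k=\chi(\vartheta_k/w),\qquad\vartheta_k=\big((x-\bv_k)\cdot\bd_k\big)\wedge\big(x_k-\max_{j\ne k}x_j\big).
\]
In the rescaled limit, the zero set of $\vartheta_1$ consists of the bounded face $\mathcal P_1\cap\{z_1=z_1^*\}$ and the part of $\partial\mathcal P_1$ beyond it. On the face, $z=z^*+y$ with $y_1=0$ and $y_j\le qt$, so
\[
V_{-1}(z)-V_{-1}(z^*)=\sum_{j\ge2}y_j^2\Big(\frac12+\frac1{q-2}-\frac{q^2}6y_j\Big)\ge\frac{q|y|^2}{6(q-2)} .
\]
Along rays in the walls, $V_{-1}$ increases. Thus \eqref{dom} holds on compact sets in the variable $z$. Outside a compact set it follows from \eqref{taylor} and Lemma \ref{wall}.

By (U), each $G_k$ has energy $(1+o_L(1))\CC(\bv_1)$, and the $G_k$ are asymptotically orthogonal. The test function $\frac1q+\sum_k(\mathbf 1_{\{k=1\}}-\frac1q)G_k$ gives the upper bound.

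For the lower bound, take the tubes in (L) with $t_-w=|\bv_k-\be|$ and $t_+w=r/2$. Along the axis, the derivative of $\Phi$ vanishes at $\be$ and $\bv_k$, and the third derivative is at most $-c$. Hence $\Phi(\bv_k+u\bd_k)-\Phi(\bv_k)\le-c\alpha u^2$ on the whole segment. A displacement $y\perp\bd_k$ with $|y|\le Lw$ changes $\Phi$ by $O((\alpha+|u|)|y|^2)$. So the conditions on \eqref{tube} hold. The outer endpoints satisfy \eqref{fold}.

The inner endpoints form discs in $B(\be,2Lw)$. On this ball $e^{-N\Phi}\ge c_Le^{-N\Phi(\be)}$, whereas
\[
\mathscr E_r(\hat f)\le CN^{-2}w^{q-3}e^{-N\Phi(\bv_1)} .
\]
The Dirichlet integral of $z\mapsto\hat f(\be+wz)$ on $B(0,2L)$ is therefore $O(e^{-cN\alpha^3})$. By the Poincar\'e and trace inequalities, $\hat f$ is $L^2$-close on all $q$ discs to a single constant $b'$. Lemma \ref{tubes} gives
\[
\cp_1\ge\CC(\bv_1)\sum_{k\ge1}(b_k-b')^2-o(\KK)\ge(1-1/q-o(1))\KK .
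\]

\subsubsection*{The Case $q=3$, $\lambda=\infty$}
On the wall $z=(t,t,-2t)$, $t\ge0$, we have $V_1=9t^3-3t^2$. Its unique minimum is at $t=2/9$, where the Hessian of $V_1$ has eigenvalues $1$ and $-3$. This point is the rescaled limit of $\bu_{1,2}$. Put
\[
\vartheta=\big(x_1-\max_{k\ge2}x_k\big)/\sqrt2 .
\]
As in the previous case, the test function $\chi(\vartheta/w)$ satisfies \eqref{dom} relative to the nearer of $\bu_{1,2}$ and $\bu_{1,3}$. So $\cp_1\le(2+o(1))\CC(\bu_{1,2})$.

For the converse, use the two tubes in (L) with $t_\pm=\log N$. If $x_1=x_2$ and $\bd=(\mathfrak e_1-\mathfrak e_2)/\sqrt2$, then near $\be$
\begin{equation}\label{even}
\Phi(x+u\bd)-\Phi(x)=\tfrac12\phi''(x_1)u^2+O(u^4).
\end{equation}
Since $N(w\log N)^4\to0$, the conditions on \eqref{tube} hold and the endpoints satisfy \eqref{fold}. Lemma \ref{tubes} gives the matching bound.

\subsubsection*{The Cases $q=3$, $\lambda\in\mathbb R$, and $q=4$, $\lambda\in(-\infty,0)$}
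By Lemma \ref{dense}, the infimum defining $\kappa_q(\lambda)$ is approached by functions $G\in G^b+C_c^\infty$, with $b=\mathfrak e_1$. Use $G((x-\be)/\alpha)$ as a test function. The upper bound follows from \eqref{taylor}, Lemma \ref{wall} and dominated convergence.

For the lower bound, let $G_N(z)=\hat f(\be+\alpha z)$. On $B(0,2\log N)$ we have
\[
N[\Phi(\be+\alpha z)-\Phi(\be)]=V_{\epsilon/\alpha}(z)+o(1).
\]
So the integral of $e^{-V_{\epsilon/\alpha}}|\nabla G_N|^2$ over this ball is bounded. Along a subsequence, $G_N$ converges weakly in $H^1_{\rm loc}$ to some $G$.

Let $S\subset\bd_k^\perp$ be bounded. By \eqref{fold} and \eqref{deep}, $G_N(z+\bd_k\log N)\to b_k$ uniformly for $z\in S$. The estimate \eqref{tail} and the weak continuity of traces give
\[
\int_S(G(z+T\bd_k)-b_k)^2dz\le Ce^{-T}\qquad\text{for large }T.
\]
Thus $G$ is admissible in the definition of $\kappa_q(\lambda)$. Lower semicontinuity and Lemma \ref{transfer}(1) give the lower bound.

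\subsubsection*{The Case $q=4$, $\lambda\in[0,\infty]$}
Use the orthonormal coordinates $(\zeta,u,v)$ given by
\[
y=x-\be=\Big(\frac\zeta2+\frac u{\sqrt2},\ \frac\zeta2-\frac u{\sqrt2},\ -\frac\zeta2+\frac v{\sqrt2},\ -\frac\zeta2-\frac v{\sqrt2}\Big).
\]
Near $\be$ we have
\begin{equation}\label{slice}
\Phi=\Psi(\zeta)-\tfrac12\mu_+u^2+\tfrac12\mu_-v^2+O(u^4+v^4),\qquad\mu_\pm=8\zeta\pm\epsilon+O(\zeta^2),
\end{equation}
and the remainder is nonnegative. Also $\Psi(\zeta)=\Phi(\be)-\frac\epsilon2\zeta^2+\frac43\zeta^4+O(\zeta^6)$. Integrating over $[R\alpha,2R\alpha]$ with $R$ arbitrarily large shows that
\begin{equation}\label{core}
I_N\gg\alpha\,e^{KN\alpha^3-N\Phi(\be)}\qquad\text{for every fixed }K .
\end{equation}

Let $G=\chi(\vartheta\sqrt{8N|y|})$, with $\vartheta$ as above. For fixed $R$, the ball $|y|\le R\alpha$ contributes at most $\alpha e^{CN\alpha^3-N\Phi(\be)}$ to $\int e^{-N\Phi}|\nabla G|^2$. This is $o(I_N)$ by \eqref{core}. For fixed $r'>0$, the region $|y|\ge r'$ contributes $o(I_N)$ by \eqref{taylor}. The same statements hold for the integral $I_N$ itself. We may therefore restrict both integrals to a range $\alpha\ll|y|\ll1$.

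By symmetry, consider the third of this range in which $x_2=\max_{k\ge2}x_k$. There $\vartheta=u$ and $|v|\le\sqrt2\zeta-u$. On the support of $\nabla G$ we have $|u|\ll|y|$, and so $|y|/2\le\zeta\le|y|$. Put $w(\zeta)=(8N\zeta)^{-1/2}$. Then $w\ll\zeta$ and $\mu_\pm\simeq8\zeta$. Rescale $u$ and $v$ by $w(\zeta)$. By \eqref{slice} and dominated convergence, the integral over the slice at $\zeta$ is at most
\[
(1+o(1))\,e^{-N\Psi(\zeta)}\int(\chi')^2e^{u^2/2}du\int e^{-v^2/2}dv=(1+o_L(1))\,e^{-N\Psi(\zeta)},
\]
uniformly in $\zeta$. Hence $\cp_1\le(3+o(1))\,16N^{-2}I_N$.

For the lower bound, choose a set $\mathcal Z$ of values $\alpha\ll\zeta\ll1$ which carries $(1-o(1))I_N$ and on which $e^{-N\Psi}\ge I_N/N$. Take the tube with direction $(\mathfrak e_1-\mathfrak e_2)/\sqrt2$, width $w(\zeta)$, $t_\pm=\log N$, and base
\[
S=\{(\zeta,0,v):\zeta\in\mathcal Z,\ |v|\le Lw(\zeta)\}.
\]
By \eqref{even} and \eqref{slice}, it satisfies the conditions on \eqref{tube}, its endpoints satisfy \eqref{fold}, and its conductance is $(1+o_L(1))16N^{-2}I_N$. Take the corresponding tubes for the pairs $\{1,3\}$ and $\{1,4\}$. Their central parts are disjoint because $w\ll\zeta$. Lemma \ref{tubes} gives the matching bound. This completes the proof of Theorem \ref{thmB}. \qed

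\appendix

\section{Conductance of the Cubic Potential}\label{secA}

Throughout, either $q=3$ and $\lambda\in\mathbb R$, or $q=4$ and $\lambda<0$. Write $V=V_\lambda$ and $\mathcal J(G)=\int_Ee^{-V}|\nabla G|^2$.

For $q=3$, in polar coordinates $(R,\theta)$ with axis $\bd_1$, we have $\sum z_k^3=R^3\cos(3\theta)/\sqrt6$ and $\mathcal P_1=\{|\theta|\le\pi/3\}$. For $q=4$, the coordinates $\xi_j=z_1+z_{j+1}$ are orthonormal. In them $\sum z_k^3=3\xi_1\xi_2\xi_3$, $\bd_1=(1,1,1)/\sqrt3$, and $\mathcal P_1=\{\xi_i+\xi_j\ge0\text{ for }i\ne j\}$.

\begin{lem}\label{wall}
We have $\sum z_k^3\le0$ on the walls. There are $c,\delta_0,R_0>0$ such that $V_{\lambda'}(z)\ge c|z|^2$ whenever $|z|\ge R_0$, $z$ is within $\delta_0$ of a wall, and $|\lambda'-\lambda|\le c$.
\end{lem}

\begin{proof}
For $q=3$ the cubic equals $-R^3/\sqrt6$ on the walls. For $q=4$, on the wall $\xi_1+\xi_2=0$ of $\mathcal P_1$ it equals $-3\xi_1^2\xi_3$ with $\xi_3\ge0$, and the quadratic part of $V$ is positive definite. A displacement $\delta_0$ changes the cubic by $O(\delta_0|z|^2)$.
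\end{proof}

Let $S\subset\bd_k^\perp$ be bounded. Then $V(z+t\bd_k)\le-t$ for $z\in S$ and large $t$, locally uniformly in $\lambda$. By the Cauchy--Schwarz inequality, for large $T<T'$,
\begin{equation}\label{tail}
\int_S\big(G(z+T'\bd_k)-G(z+T\bd_k)\big)^2dz\le e^{-T}\int_{S+[T,T']\bd_k}e^{-V}|\nabla G|^2 .
\end{equation}
If $\mathcal J(G)<\infty$, the same argument shows that $G$ has a limit along almost every line in the direction $\bd_k$. The limit does not depend on the line, since $\nabla G$ is square integrable on half-cylinders. Call it $b_k(G)$.

The infimum of $\mathcal J$ subject to $b(G)=b$ is a quadratic form in $b$. It is invariant under permutations and under the addition of constants. It therefore equals
\[
\kappa_q(\lambda)\mathcal S(b),\qquad\mathcal S(b)=\sum_{k<\ell}(b_k-b_\ell)^2 .
\]
Let $G^b$ be a mollification of $\sum b_k\mathbf 1_{\mathcal P_k}$ at a scale smaller than $\delta_0$. It has finite energy by Lemma \ref{wall}, so the infimum is finite. The infimum is attained, because a minimizing sequence may be taken uniformly bounded and \eqref{tail} preserves $b$ under weak limits. In particular $\kappa_q(\lambda)>0$.

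\begin{lem}\label{dense}
If $\mathcal J(G)<\infty$ and $b=b(G)$, there are $G_n\in G^b+C_c^\infty$ with $\mathcal J(G-G_n)\to0$.
\end{lem}

\begin{proof}
By truncation we may assume that $G$ is bounded. Let
\[
\mathcal V_k=\{z\in\mathcal P_k:|z|\ge R_0,\ V(z)<c|z|^2\},
\]
with $c$ small and $R_0$ large. We claim that $\partial_{\bd_1}V\le-1$ on $\mathcal V_1+\mathbb R_+\bd_1$.

For $q=3$, this set lies in $\{|\theta|\le\pi/5,\ R\ge R_0\}$. There $\partial_{\bd_1}(R^3\cos3\theta)=3R^2\cos2\theta\ge cR^2$.

For $q=4$, on $\mathcal V_1$ we have $\xi_1\xi_2\xi_3\ge c|z|^2$. So all the $\xi_j$ are positive, and $\sum_{i<j}\xi_i\xi_j\ge c|z|^{4/3}$. This gives $\partial_{\bd_1}V\le-1$ on $\mathcal V_1$. Moreover, $\partial^2_{\bd_1}V<0$ along the half-lines. The claim follows.

On each such half-line, put $u=G-b_1$. Then
\[
|u(t)|e^{-V(t)/2}\le\int_t^\infty|u'(s)|\,e^{-V(s)/2}e^{-(s-t)/2}ds .
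\]
Young's inequality gives $\int u^2e^{-V}\le4\int(u')^2e^{-V}$. By Lemma \ref{wall}, $G^b=b_k$ on $\mathcal V_k$. Outside $\bigcup\mathcal V_k$, the weight $e^{-V}$ is integrable. Hence $G-G^b\in L^2(e^{-V})$. Cutting off and mollifying this function proves the lemma.
\end{proof}

\begin{prop}\label{dual}
For every $\lambda\in\mathbb R$, $\kappa_3(\lambda)\kappa_3(-\lambda)=\frac13$.
\end{prop}

\begin{proof}
We have $-V_\lambda(z)=V_{-\lambda}(-z)$. So the preceding results apply to $\mathcal J^*(G^*)=\int e^V|\nabla G^*|^2$, with limits $b^*_k$ in the directions $-\bd_k$ and minimal energy $\kappa_3(-\lambda)\mathcal S(b^*)$. We claim that, for functions of finite energy,
\begin{equation}\label{stokes}
\Big|\int_EdG\wedge dG^*\Big|=|\det(\mathbf 1,b,b^*)| .
\end{equation}
The left-hand side is at most $(\mathcal J(G)\mathcal J^*(G^*))^{1/2}$. By Lemma \ref{dense}, it suffices to check \eqref{stokes} for the smooth approximations. For these, Stokes' theorem gives $\oint G\,dG^*$ over a large circle. On this circle $G^*$ varies only near the rays $\mathbb R_+\bd_k$, where $G=b_k$. The result is $\pm\sum_kb_k(b^*_{k+1}-b^*_{k-1})$, with indices modulo $3$. This proves \eqref{stokes}.

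The maximum of $\det(\mathbf 1,b,b^*)^2/(\mathcal S(b)\mathcal S(b^*))$ is $\frac13$. Applying \eqref{stokes} to two minimizers gives $\kappa_3(\lambda)\kappa_3(-\lambda)\ge\frac13$.

Conversely, let $G$ be the minimizer for a nonconstant $b$. The field $e^{-V}\nabla G$ is divergence-free, so its rotation by a right angle is a gradient $\nabla G^*$. Then $\mathcal J^*(G^*)=\mathcal J(G)=|\int dG\wedge dG^*|>0$. By \eqref{stokes}, $\mathcal S(b^*)>0$ and
\[
\kappa_3(\lambda)\kappa_3(-\lambda)\,\mathcal S(b)\mathcal S(b^*)\le\mathcal J(G)\mathcal J^*(G^*)=\det(\mathbf 1,b,b^*)^2\le\tfrac13\mathcal S(b)\mathcal S(b^*).\qedhere
\]
\end{proof}

\end{document}
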